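\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=red]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bb}{{\mathbf b}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[A short proof of fast splitting]{Fast splitting prevents chemotactic blow-up on the plane:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Tadmor showed that the strain flow $A(-x_1,x_2)$ prevents blow-up in the two-dimensional Patlak-Keller-Segel equation for symmetric data of mass $M<16\pi$, with an amplitude $A$ determined by the mass and two vertical moments. We give a short, self-contained proof based on two test functions. A cut-off carried by the flow keeps the mass in horizontal strips below $8\pi$. A Gaussian, used as in Wei's monotonicity formula, turns this into a pointwise bound on the density. The amplitude is explicit, and the same argument covers data of any mass, without symmetry.
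\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A population of cells with density $n(x,t)\geq0$ that diffuses, follows its own chemical signal, and drifts with an ambient fluid is described by the advective Patlak-Keller-Segel (PKS) equation
\begin{equation}\label{PKS}
\pa_tn+\na\cdot(n\na c)+\bb\cdot\na n=\Delta n,\qquad c=K*n,\quad K(x):=-\frac1{2\pi}\log|x|,\quad x\in\rr^2,
\end{equation}
with $n(\cdot,0)=n_0$. We write $|f|_p$ for the $L^p$-norm and $M:=|n_0|_1>0$ for the mass. In a fluid at rest \cite{Pat,KS}, solutions with finite second moment are global if $M\leq8\pi$ and blow up if $M>8\pi$ \cite{BDP,BCM}. The proofs of global existence in these papers combine the free energy with the sharp logarithmic Hardy-Littlewood-Sobolev (HLS) inequality. Wei \cite{Wei} found another proof, through a monotonicity formula for heat-kernel averages of $n$. Fournier and Tardy \cite{FT} gave a short construction of measure-valued solutions for $M<8\pi$.

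A strong flow can prevent blow-up above $8\pi$. This was shown for mixing flows by Kiselev and Xu \cite{KX} and for shear flows by Bedrossian and He \cite{BH}. The first such result on the whole plane is due to He and Tadmor \cite{HT}, and it is the subject of this paper.

\subsection{The fast splitting theorem}
From now on $\bb$ is the strain flow
\begin{equation}\label{flow}
\bb(x):=A(-x_1,x_2)=\na H(x),\qquad H(x):=\frac A2(x_2^2-x_1^2),\qquad A>0.
\end{equation}
The associated free energy is
\[
E[n]:=\int\Big(n\log n-\frac12cn-Hn\Big)dx .
\]
For $n_0$ even in $x_2$, put
\[
M_+:=\frac M2,\qquad y_+:=\frac1{M_+}\int_{x_2\geq0}x_2\,n_0\,dx,\qquad V_+:=\int_{x_2\geq0}|x_2-y_+|^2n_0\,dx .
\]
We prove the main theorem of \cite{HT}, with an explicit amplitude.

\begin{thm}[He--Tadmor]\label{thm:HT}
Let $0\leq n_0\in H^s(\rr^2)$, $s\geq2$, be even in $x_2$, with $(1+|x|^2)n_0$ and $n_0\log n_0$ integrable. Suppose that $M<16\pi$ and $y_+^2>2V_+/M_+$. Then for every
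\begin{equation}\label{A0}
A\geq A_0(M,y_+,V_+):=\Big(y_+-\sqrt{2V_+/M_+}\Big)^{-2}\Big(4+\frac{2M(M+16)}{16\pi-M}\Big)^2,
\end{equation}
the problem \eqref{PKS},\eqref{flow} has a global weak solution, and for all $t\geq0$
\begin{equation}\label{dissipation}
E[n](t)+\int_0^t\!\!\int n\,|\na\log n-\na c-\bb|^2\,dx\,d\tau\leq E[n_0].
\end{equation}
\end{thm}

The hypotheses on the mass, the symmetry and the moments serve only to keep the mass of thin horizontal strips below $8\pi$. We therefore prove the following statement, from which Theorem \ref{thm:HT} follows by Chebyshev's inequality. Let $C_0$ denote the continuous functions on $\rr^2$ that vanish at infinity, and set
\[
X:=\{f\in C_0:\ \|f\|_X:=|f|_\infty+|(1+|x|^2)f|_1<\infty\}.
\]

\begin{thm}\label{thm:strip}
Let $0\leq n_0\in X$. Suppose that $n_0$ has mass at most $m<8\pi$ in every horizontal strip $\{a\leq x_2\leq a+w\}$ of a given width $w>0$, and that
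\begin{equation}\label{amplitude}
w\sqrt A\geq4+\frac{M(M+16)}{8\pi-m}.
\end{equation}
Then \eqref{PKS},\eqref{flow} has a global weak solution $0\leq n\in C([0,\infty);X)$. It satisfies $\sup_{t\geq0}|n(t)|_\infty<\infty$, and \eqref{dissipation} holds with equality.
\end{thm}

Three remarks place these statements among earlier results.

\begin{rmk}[Comparison with earlier proofs]
The proof in \cite{HT} tracks the center of mass and the variance in a half plane, and selects nearly empty strips by the pigeonhole principle. It then patches together logarithmic HLS inequalities on five regions, upgrades the resulting entropy bound to $L^p$ bounds, and passes to the limit in a regularized equation. None of these steps is needed here, and the free energy plays no part in excluding blow-up. The tools we take for granted are the contraction principle, Gronwall's inequality and the $L^2$ theory of the heat equation.

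He, Tadmor and Zlato\v s \cite{HTZ} later treated arbitrary mass by an $L^2$ bootstrap, with an amplitude depending on $\|n_0\|_{L^1\cap H^2}$. That result does not give an amplitude of the form $A_0(M,y_+,V_+)$. Indeed, replacing $n_0$ by $\lambda n_0(\lambda x_1,x_2)$ preserves $M$, $y_+$ and $V_+$, while the $L^2$-norm tends to infinity with $\lambda$. Remark \ref{rmk:HTZ} recovers their planar result in a few lines.
\end{rmk}

\begin{rmk}[Sources of the argument]
The idea of testing against the backward heat kernel, and the isotropic case of inequality \eqref{near} below, come from Wei \cite{Wei}; see also \cite{HY}. The control of local mass through the symmetrized weak formulation is standard \cite{SS}. The use of Chebyshev's inequality near the axis is taken from \cite{HT}, and the classical kernel \eqref{Green} was applied to this problem in \cite{HTZ}. What we add is the transported cut-off of Lemma \ref{lem:mass} and the anisotropic, localized form of Wei's inequality in Lemma \ref{lem:Gauss}. Together they give the sharp threshold $8\pi$ with no decomposition of the plane.
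\end{rmk}

\begin{rmk}[Mass and symmetry]
Every $0\leq n_0\in X$ satisfies the strip hypothesis for small $w$, because its $x_2$-marginal is integrable. Thus Theorem \ref{thm:strip} places no restriction on $M$. The hypothesis also survives small $L^1$ perturbations, symmetric or not, with the same $w$ and a slightly larger $m$.
\end{rmk}

Section \ref{sec:local} states the local theory, and Section \ref{sec:proof} proves both theorems. The proofs of the two routine propositions of Section \ref{sec:local} are written out in the appendix.

\section{Local existence}\label{sec:local}
If $n$ solves \eqref{PKS},\eqref{flow}, then $A^{-1}n(x/\sqrt A,t/A)$ solves the same problem with amplitude $1$. This rescaling preserves the mass and the dissipation integral in \eqref{dissipation}, changes $E$ by a constant, and multiplies the width of strips by $\sqrt A$. \emph{We therefore take $A=1$}, except in the final deduction of Theorem \ref{thm:HT}.

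\subsection{Weak formulation}
For a function $\varphi$, write
\[
k_\varphi(x,y):=-\frac{(\na\varphi(x)-\na\varphi(y))\cdot(x-y)}{|x-y|^2}.
\]
Symmetrizing in $x$ and $y$ gives $\int n\na c\cdot\na\varphi\,dx=\frac1{4\pi}\iint k_\varphi(x,y)n(x)n(y)\,dx\,dy$. This leads to the usual notion of solution.

\begin{defn}
A function $n\in C([0,T^*);X)$ with $n(0)=n_0$ is a weak solution if
\begin{equation}\label{weak}
\frac d{dt}\int\varphi n\,dx=\int(\pa_t\varphi+\Delta\varphi+\bb\cdot\na\varphi)\,n\,dx+\frac1{4\pi}\iint k_\varphi(x,y)\,n(x)n(y)\,dx\,dy
\end{equation}
on each compact interval of times in $[0,T^*)$, for every $C^2$ function $\varphi(x,t)$ such that $\na^2\varphi$ and $(|\varphi|+|\pa_t\varphi|)/(1+|x|^2)$ are bounded there.
\end{defn}

\subsection{Green's function and local existence theorems}
The Green's function of $\pa_tn+\bb\cdot\na n=\Delta n$ is
\begin{equation}\label{Green}
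P_s(x,y):=\frac1{4\pi\sinh s}\exp\Big(-\frac{(y_1-e^sx_1)^2}{2(e^{2s}-1)}-\frac{(y_2-e^{-s}x_2)^2}{2(1-e^{-2s})}\Big),\qquad s>0.
\end{equation}
As a function of $y$, it is a Gaussian probability density with variances $e^{2s}-1\geq1-e^{-2s}$, and it solves $\pa_sP=\Delta_yP+\bb(y)\cdot\na_yP$. We need two elementary bounds:
\begin{equation}\label{elementary}
\int|\na_yP_s(x,y)|\,dy\leq1+s^{-1/2},\qquad |\na K*f|_\infty\leq|f|_1^{1/2}|f|_\infty^{1/2}.
\end{equation}
The first follows from the Cauchy-Schwarz inequality and $\int|\na_yP_s|^2/P_s\,dy=\coth s\leq1+1/s$. For the second, split the convolution at radius $\rho$ to get $\rho|f|_\infty+|f|_1/(2\pi\rho)$, and minimize over $\rho$.

\begin{pro}[Local existence and continuation]\label{pro:local}
Given $0\leq n_0\in X$, there is a unique maximal $n\in C([0,T^*);X)$ with $n(0)=n_0$ such that, for $0<s\leq T<T^*$,
\begin{equation}\label{Duhamel}
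n(x,T)=\int P_s(x,y)\,n(y,T-s)\,dy+\int_0^s\!\!\int\na_yP_\sigma(x,y)\cdot(n\na c)(y,T-\sigma)\,dy\,d\sigma .
\end{equation}
It is a nonnegative weak solution of constant mass $M$. If $n$ is bounded on $\rr^2\times[0,T^*)$, then $T^*=\infty$.
\end{pro}

\begin{pro}[Free energy]\label{pro:energy}
This solution satisfies \eqref{dissipation} with equality for all $t<T^*$.
\end{pro}

It remains to bound $n$. By \eqref{elementary} and \eqref{Duhamel}, if $n\leq N$ up to time $T$, then
\begin{equation}\label{pointwise}
n(x,T)\leq\int P_s(x,y)\,n(y,T-s)\,dy+(s+2\sqrt s)\,M^{1/2}N^{3/2},\qquad0<s\leq T.
\end{equation}

\section{Proof of the main results}\label{sec:proof}

\subsection{The plan in three steps}
The last term of \eqref{pointwise} is at most $N/2$ when $s$ is a small multiple of $1/N$. The trivial bound on the Gaussian average in \eqref{pointwise} is of order $1/s$, which just fails to control $N$. Any bound of order $s^{-\theta}$ with $\theta<1$ would suffice. Step 1 shows that the mass seen from any point stays below $8\pi\theta$, for some $\theta<1$. Step 2 deduces the bound $s^{-\theta}$, and Step 3 concludes.

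Let $n$ be the solution from Proposition \ref{pro:local}, under the hypotheses of Theorem \ref{thm:strip} with $A=1$. Put $r:=w/4$. Condition \eqref{amplitude} gives
\begin{equation}\label{theta}
r\geq1,\qquad\theta:=\frac1{8\pi}\Big(m+\frac{M(M+16)}{4r}\Big)<1.
\end{equation}

\subsection{Step 1 --- the local mass stays subcritical}

\begin{lem}\label{lem:mass}
For all $x\in\rr^2$ and $0\leq t<T^*$,
\[
\int\min\{1,|x-y|^{-1}\}\,n(y,t)\,dy\leq8\pi\theta .
\]
\end{lem}

\begin{proof}
Fix $\psi\in C^2(\rr)$ with $\mathbf 1_{[-1,1]}\leq\psi\leq\mathbf 1_{[-2,2]}$ and $|\psi''|\leq6$. (The profile $10u^3-15u^4+6u^5$, $0\leq u\leq1$, provides such a transition.) For $a\in\rr$, let
\[
\varphi(y,t):=\psi\big((e^{-t}y_2-a)/r\big).
\]
Then $\pa_t\varphi+\bb\cdot\na\varphi=0$, and both $|\Delta\varphi|$ and $|k_\varphi|$ are at most $6r^{-2}e^{-2t}$. At $t=0$, $\varphi$ is supported in a strip of width $4r=w$. Integrating \eqref{weak} in time, we get
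\[
\int\varphi\,n(y,t)\,dy\leq m+\frac3{r^2}\Big(M+\frac{M^2}{4\pi}\Big).
\]
Given $x$ and $t$, choose $a=e^{-t}x_2$. Then $\varphi(y,t)=1$ whenever $|y_2-x_2|\leq r$, so that $\min\{1,|x-y|^{-1}\}\leq\varphi(y,t)+1/r$ for all $y$. Since $r\geq1$, the integral in the lemma is at most $m+(4M+M^2/4)/r=8\pi\theta$.
\end{proof}

\subsection{Step 2 --- a bound on Gaussian averages}
The next inequality is where the constant $8\pi$ comes from. Adding $1$ to the Gaussian is what makes distant mass count for little.

\begin{lem}\label{lem:Gauss}
Let $z\in\rr^2$, $s>0$, $v:=1-e^{-2s}$ and $\varphi:=1+P_s(z,\cdot)$. Then for $x\neq y$,
\[
k_\varphi(x,y)\leq\frac{\varphi(x)+\varphi(y)}{2v}\,\min\{1,|x-y|^{-1}\}.
\]
\end{lem}

\begin{proof}
After a translation, $g:=P_s(z,\cdot)=\kappa e^{-q/2}$, where $q(x)=Qx\cdot x$, the matrix $Q$ is diagonal with entries in $(0,1/v]$, and $\kappa\leq1/(2\pi v)$. Since $\na g=-g\,Qx$,
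\[
|x-y|^2k_\varphi(x,y)=\frac{g(x)+g(y)}2\,Q(x-y)\cdot(x-y)+\frac{g(x)-g(y)}2\,\big(q(x)-q(y)\big).
\]
The last term is nonpositive, because $g$ is a decreasing function of $q$. Hence
\begin{equation}\label{near}
k_\varphi(x,y)\leq\frac{g(x)+g(y)}{2v}\leq\frac{\varphi(x)+\varphi(y)}{2v}.
\end{equation}
Next, $|Qx|^2\leq q/v$ and $qe^{-q/2}\leq1$ give $|\na g|^2\leq\kappa g/v\leq g/v^2$. Thus $|\na g|\leq\sqrt g/v\leq\varphi/(2v)$, and
\[
k_\varphi(x,y)\leq\frac{|\na g(x)|+|\na g(y)|}{|x-y|}\leq\frac{\varphi(x)+\varphi(y)}{2v\,|x-y|}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:average}
Let $B:=e^2(2M+|n_0|_\infty)$. For $z\in\rr^2$, $T<T^*$ and $0<s\leq\min\{1,T\}$,
\[
\int P_s(z,y)\,n(y,T-s)\,dy\leq Bs^{-\theta}.
\]
\end{lem}

\begin{proof}
For $t<T$, let $\varphi(y,t):=1+P_{T-t}(z,y)$ and $I(t):=\int\varphi n\,dy$. The first integral on the right of \eqref{weak} vanishes for this test function. By Lemma \ref{lem:Gauss}, symmetry in $x$ and $y$, and Lemma \ref{lem:mass}, with $v=1-e^{-2(T-t)}$,
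\[
I'(t)\leq\frac1{4\pi v}\int\varphi(x)n(x)\int\min\{1,|x-y|^{-1}\}\,n(y)\,dy\,dx\leq\frac{2\theta}v\,I(t)\leq\Big(2+\frac\theta{T-t}\Big)I(t).
\]
The last step uses $\frac1{1-e^{-u}}\leq1+\frac1u$ for $u>0$. Integrating from $t_0:=\max\{0,T-1\}$ gives
\[
I(T-s)\leq e^2s^{-\theta}I(t_0).
\]
If $t_0=0$, then $I(t_0)\leq M+|n_0|_\infty$. Otherwise $T-t_0=1$, and $I(t_0)\leq2M$ because $P_1\leq1$.
\end{proof}

\subsection{Step 3 --- proof of the two theorems}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
Fix $T_1<T^*$ and let $N:=\max_{t\leq T_1}|n(t)|_\infty$. For $0<T\leq T_1$, apply \eqref{pointwise} with
\[
s:=\min\{T,(1+36MN)^{-1}\}.
\]
The last term of \eqref{pointwise} is at most $3\sqrt{sMN}\,N\leq N/2$. If $s=T$, the Gaussian average is at most $|n_0|_\infty\leq B$. Otherwise it is at most $B(1+36MN)^\theta$, by Lemma \ref{lem:average}. Taking the supremum over $x$ and $T$, we obtain
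\[
N\leq2B\,(1+36MN)^\theta .
\]
Since $\theta<1$, this bounds $N$ independently of $T_1$. By Proposition \ref{pro:local} the solution is global, and Proposition \ref{pro:energy} gives \eqref{dissipation} with equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HT}]
We return to a general amplitude $A$. Sobolev embedding gives $n_0\in X$. Let $w:=y_+-\sqrt{2V_+/M_+}>0$. By evenness and Chebyshev's inequality,
\[
\int_{|x_2|\leq w}n_0\,dx\leq\frac{2V_+}{(y_+-w)^2}=\frac M2 .
\]
A horizontal strip of width $w$ lies either in $\{|x_2|\leq w\}$ or in one of the half planes $\{\pm x_2>0\}$. In both cases its mass is at most $m:=M/2<8\pi$. For these $w$ and $m$, condition \eqref{amplitude} is exactly \eqref{A0}, so Theorem \ref{thm:strip} applies.
\end{proof}

\begin{rmk}\label{rmk:HTZ}
If the amplitude may depend on $|n_0|_\infty$, then \eqref{pointwise} alone prevents blow-up. The mechanism is that of \cite{HTZ}: the linear flow spreads the mass before the nonlinearity has time to act. Rescale to $A=1$, and let $\ep$ be the maximum of the rescaled datum, which is the original $|n_0|_\infty$ divided by the amplitude. Suppose that $|n(T)|_\infty$ reaches $2\ep$ for the first time at $T$. Define $s_\ep$ by $4\pi\sinh s_\ep=M/\ep$, and take $s=\min\{T,s_\ep\}$ in \eqref{pointwise}. The Gaussian average is then at most $\ep$, so
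\[
\ep\leq(s_\ep+2\sqrt{s_\ep})\,M^{1/2}(2\ep)^{3/2}.
\]
This fails for small $\ep$, since $s_\ep=O(\log(1/\ep))$. Hence, in the original variables, $|n(t)|_\infty\leq2|n_0|_\infty$ for all time once $A\geq C(M)|n_0|_\infty$.
\end{rmk}

\appendix
\section{Proofs of the local results}
Throughout the appendix $A=1$, and we write $U:=\na c+\bb$.

\subsection{Proof of Proposition \ref{pro:local}}
\emph{Existence.} The operator with kernel $P_s$ is a convolution with a centered Gaussian $G_s$, followed by the area-preserving substitution $x\mapsto(e^sx_1,e^{-s}x_2)$. These operators form a strongly continuous semigroup on $X$. For $s\leq1$ both variances of $G_s$ are comparable to $s$, so
\[
|(1+|x|^2)G_s|_1\leq C,\qquad|(1+|x|^2)\na G_s|_1\leq Cs^{-1/2}.
\]
By \eqref{elementary}, we also have $\|f\,\na K*g\|_X\leq C\|f\|_X\|g\|_X$. Hence, for $\tau\leq1$, the last term of \eqref{Duhamel} with $s=T$ defines a bilinear map on $C([0,\tau];X)$ of norm at most $C\sqrt\tau$. The contraction principle gives a unique solution on a time interval whose length depends only on $\|n_0\|_X$. It extends to a maximal solution, and $\|n(t)\|_X$ is unbounded if $T^*<\infty$. The semigroup property gives \eqref{Duhamel} for all $s\leq T$.

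\smallskip
\emph{Weak formulation.} By Duhamel's principle, $\pa_tn-\Delta n=-\na\cdot(nU)$ in the sense of distributions. Given $\varphi$ as in \eqref{weak}, test with $\varphi(x,t)\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ on the unit disk. On compact time intervals, $|U|+|\na\varphi|\leq C(1+|x|)$. The terms containing derivatives of $\chi$ are therefore bounded by $C\int_{|x|\geq R}(1+|x|^2)|n|\,dx$, which tends to $0$ as $R\to\infty$. Symmetrization gives \eqref{weak}, and the choice $\varphi=1$ gives $\int n\,dx=M$.

\smallskip
\emph{Positivity.} Fix $T<T^*$. Since $|xn|_2^2\leq\|n\|_X^2$, the flux $nU$ belongs to $L^\infty(0,T;L^2)$. The $L^2$ theory of the heat equation then gives $n\in L^2(0,T;H^1)$ and $\pa_tn\in L^2(0,T;H^{-1})$. It also gives the chain rule
\begin{equation}\label{chain}
\int\beta(n)\,dx\,\Big|_0^t=-\int_0^t\!\!\int\beta''(n)\,\na n\cdot J\,dx\,d\tau,\qquad J:=\na n-nU,
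\end{equation}
whenever $\beta(0)=\beta'(0)=0$ and $\beta'$ is Lipschitz and piecewise $C^1$. Apply this with $\beta(n)=u^2/2$, where $u:=\min\{n,0\}$. The term $\int u\,\bb\cdot\na u\,dx$ vanishes, being the integral of the divergence of the $W^{1,1}$ field $\bb u^2/2$. Thus
\[
\frac12\frac d{dt}|u|_2^2\leq-|\na u|_2^2+|\na c|_\infty|u|_2|\na u|_2\leq\frac14|\na c|_\infty^2|u|_2^2 .
\]
Since $u(0)=0$, Gronwall's inequality gives $n\geq0$.

\smallskip
\emph{Continuation.} For $\varphi=|x|^2$ we have $k_\varphi=-2$, so \eqref{weak} yields
\[
\frac d{dt}\int|x|^2n\,dx\leq4M+2\int|x|^2n\,dx.
\]
Hence $\|n(t)\|_X$ can become unbounded in finite time only if $|n(t)|_\infty$ does. \qed

\subsection{Proof of Proposition \ref{pro:energy}}
Fix $t<T^*$, and let $\iint$ denote integration over $\rr^2\times(0,t)$. We compute the change in each of the three terms of $E$.

\smallskip
\emph{The entropy.} At each time $n\log n$ is integrable, since $n$ is bounded and hence
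\[
n|\log n|\leq Cn^{3/4}\leq C\big((1+|x|^2)n+(1+|x|^2)^{-3}\big).
\]
Let $h_\ep(\zeta):=\int_0^\zeta(1+\log(\xi+\ep))\,d\xi$ for $\zeta\geq0$, so that $h_\ep(\zeta)$ decreases to $\zeta\log\zeta$ as $\ep\downarrow0$. The mass is conserved, so the linear part of $h_\ep$ may be ignored in \eqref{chain}. Substituting $\na n=J+nU$, we get
\begin{equation}\label{entropy}
\int h_\ep(n)\,dx\,\Big|_0^t=-\iint\frac{|J|^2}{n+\ep}-\iint\frac n{n+\ep}\,U\cdot J .
\end{equation}
The last integrand is bounded in absolute value by $\frac12|J|^2/(n+\ep)+\frac12n|U|^2$, and $\iint n|U|^2<\infty$. Therefore $\iint|J|^2/(n+\ep)$ stays bounded as $\ep\downarrow0$. Since $J=0$ almost everywhere on $\{n=0\}$, monotone convergence gives
\[
D:=\iint_{n>0}\frac{|J|^2}n=\iint n\,|\na\log n-\na c-\bb|^2<\infty .
\]
By the Cauchy-Schwarz inequality, $\iint(1+|x|)|J|<\infty$. We may thus let $\ep\downarrow0$ in \eqref{entropy} to obtain
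\begin{equation}\label{S}
\int n\log n\,dx\,\Big|_0^t=-D-\iint U\cdot J .
\end{equation}

\smallskip
\emph{The two potentials.} We have $\pa_tn=\na\cdot J$ with $(1+|x|)J$ integrable. Using the cut-off $\chi(x/R)$ again, we find, for every $\phi\in C^1(\rr^2)$ with $|\na\phi|\leq C(1+|x|)$,
\[
\int\phi\,n\,dx\,\Big|_{t'}^{t''}=-\int_{t'}^{t''}\!\!\int\na\phi\cdot J\,dx\,d\tau,\qquad0\leq t'<t''\leq t .
\]
The choice $\phi=H$ gives $\int Hn\,dx\,|_0^t=-\iint\bb\cdot J$. For $\phi=\frac12(c(t')+c(t''))$, the left side equals $\frac12\int cn\,dx\,|_{t'}^{t''}$, because $K$ is even. Sum this identity over a partition of $[0,t]$ and let the mesh tend to zero. By \eqref{elementary}, $\na c\in C([0,t];L^\infty)$, so the limit is
\[
\frac12\int cn\,dx\,\Big|_0^t=-\iint\na c\cdot J .
\]
Subtracting these two identities from \eqref{S} leaves $E[n](t)-E[n_0]=-D$. \qed

\begin{thebibliography}{99}

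\bibitem{BH} J. Bedrossian and S. He, \emph{Suppression of blow-up in Patlak-Keller-Segel via shear flows}, SIAM J. Math. Anal. \textbf{49} (2017), 4722--4766.

\bibitem{BCM} A. Blanchet, J. A. Carrillo and N. Masmoudi, \emph{Infinite time aggregation for the critical Patlak-Keller-Segel model in $\rr^2$}, Comm. Pure Appl. Math. \textbf{61} (2008), 1449--1481.

\bibitem{BDP} A. Blanchet, J. Dolbeault and B. Perthame, \emph{Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions}, Electron. J. Differential Equations (2006), no. 44.

\bibitem{FT} N. Fournier and Y. Tardy, \emph{A simple proof of non-explosion for measure solutions of the Keller-Segel equation}, arXiv:2202.03508.

\bibitem{HT} S. He and E. Tadmor, \emph{Suppressing chemotactic blow-up through a fast splitting scenario on the plane}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 951--986; arXiv:1710.06585.

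\bibitem{HTZ} S. He, E. Tadmor and A. Zlato\v s, \emph{On the fast spreading scenario}, Commun. Am. Math. Soc. \textbf{2} (2022), 149--171; arXiv:2104.00701.

\bibitem{HY} C.-Y. Hsieh and Y. Yu, \emph{Long-time dynamics of classical Patlak-Keller-Segel equation}, arXiv:2009.01550.

\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. \textbf{26} (1970), 399--415.

\bibitem{KX} A. Kiselev and X. Xu, \emph{Suppression of chemotactic explosion by mixing}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1077--1112.

\bibitem{Pat} C. S. Patlak, \emph{Random walk with persistence and external bias}, Bull. Math. Biophys. \textbf{15} (1953), 311--338.

\bibitem{SS} T. Senba and T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations \textbf{6} (2001), 21--50.

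\bibitem{Wei} D. Wei, \emph{Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation}, J. Funct. Anal. \textbf{274} (2018), 388--401.

\end{thebibliography}

\end{document}
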